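# Kac–Moody Lie algebras whose imaginary roots are given by inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin determined the indecomposable symmetrizable generalized Cartan matrices for which the inequality $(\beta|\beta)<0$ describes the imaginary roots, up to multiples and modulo the kernel of the form. They have finite, affine, rank two or arithmetic hyperbolic type. We show that the list stays the same if one drops symmetrizability and allows any finite system of polynomial inequalities.

The reason is local. If the imaginary cone has an osculating Lorentz cone along a single boundary ray that is not a cusp, then the matrix has arithmetic hyperbolic type. For an arbitrary indefinite matrix, every $C^2$ piece of the boundary consists, on a dense open subset, of pieces of hyperplanes and of quadrics coming from arithmetic hyperbolic submatrices. The corresponding $C^1$ statement is false.

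We also show that the multiple in Nikulin's theorem is almost always unnecessary, and we give the sharp order of the number of exceptions.

## 0. Introduction

For a symmetrizable hyperbolic matrix, the imaginary roots are the non-zero vectors of non-positive norm (Moody [Mo]). Nikulin [N1, Theorem 2.1] found all symmetrizable matrices for which a weakened form of this description holds, and he treated infinite Lorentzian matrices in [N2]. We ask which inequalities can describe the imaginary roots of any Kac–Moody Lie algebra, globally or locally. The answer, in Theorems 2.1–2.3, is that the only non-linear ones are Nikulin's.

Kac and Vinberg [KV] found non-symmetrizable $3\times3$ matrices whose cones have boundary of class $C^1$ but not $C^2$. Several known theorems characterize ellipsoids by smoothness and symmetry. They assume a cocompact group (Benzécri [Be], Jo [J]), a boundary that is $C^2$ everywhere (Socié-Méthou [SM], Zimmer [Z]), or an automorphism fixing the boundary point in question [SM]. We make none of these assumptions.

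The global Theorem 2.1 can also be derived from the Zariski closures of reflection groups computed by Audibert, Douba, Lee and Marquis [ADLM]. The main new results are the local Theorems 2.2 and 2.3. Fléchelles and Hwang [FH] answer a different question without symmetrizability: they determine when a reflection group preserves only one properly convex domain.

## 1. Reminder on imaginary roots and Tits cones

The facts recalled here are in [Ka, Chapters 3–5].

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix of size $n$ and rank $l$. We do not assume that it is symmetrizable. Let $Q=\bigoplus\mathbb Z\alpha_i$ be the root lattice and $\Delta^{im}\subset Q$ the set of imaginary roots. The simple coroots are the linear forms $h_i$ with $h_i(\alpha_j)=a_{ij}$. The Weyl group $W$ is generated by the reflections $r_i(x)=x-h_i(x)\alpha_i$. Put
$$Q_0=Q\cap\bigcap_i\ker h_i,\qquad M=Q/Q_0,\qquad V=M\otimes\mathbb R. \tag{1.1}$$
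Then $\dim V=l$. We use the same names and symbols for roots and for their images in $M$. If $A$ is symmetrizable, then $Q_0$ is the kernel of the canonical form, and $S$ denotes the induced form on $M$.

For $J\subset I$, let $A_J$ be the principal submatrix and $W_J$ the subgroup generated by the $r_j$, $j\in J$. The *mirrors* of $W_J$ are the hyperplanes $w\ker h_j$ with $w\in W_J$, $j\in J$. Put
$$R_J=\sum_{j\in J}\mathbb R_+\alpha_j,\qquad C_J=\{x\in V\mid h_j(x)\le0,\ j\in J\},\qquad X_J=W_JC_J. \tag{1.2}$$
We omit the subscript when $J=I$. The *Tits cone* $X_J$ is convex, each of its $W_J$-orbits meets $C_J$ once, and
$$wx-x\in R_J\quad\text{for }x\in C_J,\ w\in W_J. \tag{1.3}$$

Now suppose that $A$ is *indefinite*, that is, neither finite nor affine. Then there are positive integers $k_i,k_i'$ such that
$$o=\sum k_i\alpha_i,\quad f=-\sum k_i'h_i\quad\text{satisfy}\quad h_i(o)<0,\quad f(\alpha_i)>0\quad(i\in I). \tag{1.4}$$
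Thus $f>0$ on $R\setminus\{0\}$, and $f\ge0$ on $X$ by (1.3).

A point $x$ belongs to $X_J$ exactly when only finitely many mirrors of $W_J$ strictly separate it from $o$. If $A_J$ has finite type, then $X_J=V$. If $A_J$ is affine, then $\overline X_J$ is a half-space.

The set of positive imaginary roots is $W$-invariant, and by [Ka, Theorem 5.4],
$$\text{every vector }\textstyle\sum m_i\alpha_i\in C\text{ with all }m_i\in\mathbb Z,\ m_i\ge1,\text{ is an imaginary root.} \tag{1.5}$$
Define
$$Z=\bigcap_{w\in W}wR,\qquad K=C\cap R. \tag{1.6}$$
We call $Z$ the *imaginary cone* and denote its interior by $Z^\circ$. The following lemma is standard; compare [Ka, §5.8] and [D].

**Lemma 1.1.**

(a) *$Z\cap C=K$, $Z\cap X=WK$, and $o\in Z^\circ$.*

(b) *$Z^\circ\subset WK$, and the mirrors are locally finite in $Z^\circ$.*

(c) *All positive imaginary roots lie in $Z$. Every vector of $M\cap Z^\circ$ has a positive multiple that is an imaginary root.*

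*Proof.* Part (a) follows from (1.3) and (1.4).

For $x\in Z\cap M$, the form $f$ takes non-negative integer values on $Wx$, and a point where it is smallest lies in $C$. So $Z\cap M\subset X$. Every point of $Z^\circ$ is interior to a cone spanned by finitely many vectors of $Z\cap M$. That cone lies in $X$, and only finitely many mirrors meet its interior. This proves (b).

The first statement of (c) follows from $W$-invariance. For the second, move the vector into $C$ by (b). It is interior to $R$, so a multiple of it satisfies (1.5). ∎

The definitions and the lemma apply equally in $Q\otimes\mathbb R$. There we write $\widehat Z$ for the imaginary cone. Its image in $V$ is $Z$.

## 2. Kac–Moody Lie algebras of the algebraic type

A set is *semialgebraic* if it is a finite Boolean combination of sets defined by real polynomial inequalities.

**Definition 2.1.** The matrix $A$ and its Kac–Moody Lie algebra have *algebraic type* if there is an open semialgebraic cone $D\subset V$ such that:

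1. every imaginary root that is non-zero in $M$ lies in $\overline D$;
2. for every $\beta\in M\cap D$, some multiple $n(\beta)\beta$, $n(\beta)\in\mathbb N$, is an imaginary root.

Nikulin's *arithmetic type* is the special case in which $A$ is symmetrizable and $D=\{x\mid S(x,x)<0\}$. His theorem states that arithmetic type is equivalent to being one of the four types below.

**Theorem 2.1.** *An indecomposable generalized Cartan matrix has algebraic type if and only if it has one of the following types:*

(a) *finite;*

(b) *affine;*

(c) *rank two hyperbolic: $n=2$ and $a_{12}a_{21}>4$;*

(d) *arithmetic hyperbolic: $A$ is symmetrizable, $S$ has signature $(l-1,1)$ with $l\ge3$, and $W$ has finite index in $O(S)$.*

For indefinite $A$ of algebraic type, Lemma 1.1(c) gives
$$\overline D=Z\cup-Z. \tag{2.1}$$
In particular, Nikulin's theorem shows that in case (d) the cone $Z$ is a *Lorentz cone*: one half of the set where a form of signature $(l-1,1)$ is non-positive.

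Call a ray $\xi\subset\partial Z$ *round* if there are affine coordinates $(y,z)\in\mathbb R^{l-2}\times\mathbb R$ on the hyperplane $f=1$, centred on $\xi$, in which $Z$ is given near the origin by
$$z\ge\varphi(y),\qquad \varphi(y)=|y|^2+o(|y|^2). \tag{2.2}$$
This condition is projectively invariant, so one may use any affine hyperplane transverse to $\xi$. It requires no smoothness at neighbouring rays.

Call $J\subset I$ *cuspidal* if all components of $A_J$ are affine and $\operatorname{rk}A_J=l-2$. A *cusp* is a ray $\mathbb R_+w\delta$, where $w\in W$ and $\delta$ is the null root of a component of a cuspidal set. There are at most countably many cusps.

**Theorem 2.2.** *Let $A$ be indefinite with $l\ge3$. Every cusp is round. If some round ray is not a cusp, then $A$ has type* (d).

Call $J\subset I$ *arithmetic* if $A_J$ has type (d) and the $\alpha_j$, $j\in J$, span
$$V_J=V\Big/\bigcap_{j\in J}\ker h_j .$$
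The spanning condition identifies $V_J$ with the space (1.1) of the matrix $A_J$. So the canonical form of $A_J$ pulls back to a quadratic form $S_J$ on $V$, which may be degenerate.

**Theorem 2.3.** *Let $A$ be indefinite, and let $U$ be an open subset of $\partial Z$ that is a $C^2$ hypersurface. Each point of a dense open subset of $U$ has a neighbourhood in $U$ contained in a hyperplane or in a quadric $w\{S_J=0\}$, with $w\in W$ and $J$ arithmetic. The same holds for $\partial\widehat Z$.*

By the finiteness theorems of Nikulin and Vinberg [N1, Theorem 4.1], the non-degenerate parts of all the forms $S_J$, for all $A$, make up a finite list up to isomorphism and scaling. By Esselmann [E], their ranks are at most $22$.

Theorems 2.2 and 2.3 are proved in Sections 3 and 4. We first derive their global consequences.

*Proof of Theorem 2.1.* Sufficiency is part of Nikulin's theorem. Conversely, let $A$ be indefinite and of algebraic type. By (2.1), $Z=\overline D\cap\{f\ge0\}$ is semialgebraic. This is all we shall use.

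All the $\alpha_i$ lie in the half-space $f>0$. Applying $h_i$ shows that $\alpha_i$ is not a non-negative combination of the others. So $l\le2$ forces $n=2$, which is case (c).

Let $l\ge3$. An indecomposable indefinite Cartan matrix has a Weyl group that is neither finite nor affine, unless that group has type $\widetilde A_{n-1}$. For an integral matrix with $n\ge3$ the exception cannot occur, since $A$ itself would be affine. As the $\alpha_i$ span $V$ and the $h_i$ span $V^*$, every finite index subgroup of $W$ therefore acts irreducibly on $V$. For these two facts see [Ma, Proposition 2.9 and Theorem 2.18] or [ADLM, §2].

The Zariski closure of $\partial Z$ has finitely many irreducible components of dimension $l-1$, and $W$ permutes them. Being semialgebraic, $\partial Z$ has a smooth open piece. By Theorem 2.3, one of the components is a hyperplane or a quadric $w\{S_J=0\}$.

A hyperplane, or the vertex of a degenerate quadric, would be a proper non-zero subspace invariant under a finite index subgroup. So $\partial Z$ contains an open piece of a non-degenerate quadric. This piece contains uncountably many round rays, and Theorem 2.2 gives (d). ∎

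If one allows neither multiples nor reduction modulo $Q_0$, one obtains a converse to Moody's theorem.

**Corollary 2.4.** *There is a semialgebraic cone $D\subset Q\otimes\mathbb R$ with $Q\cap D=\Delta^{im}\cup\{0\}$ if and only if $A$ is finite, affine or symmetrizable hyperbolic.*

*Proof.* Sufficiency is [Ka, Proposition 5.10]. Conversely, let $A$ be indefinite. By Lemma 1.1(c), the closure of the interior of $D$ is $\widehat Z\cup-\widehat Z$. Hence $\widehat Z$ and its image $Z$ are semialgebraic, and $A$ has type (c) or (d).

Suppose $0\ne v\in Q_0$. A general line parallel to $v$ through the interior of $\widehat Z$ leaves $\widehat Z$ transversally at a smooth point. The quadrics of Theorem 2.3 are invariant under translation by $v$. So near that point $\partial\widehat Z$ contains an open piece of a hyperplane $\ker\psi$ with $\psi(v)=1$.

As before, this hyperplane has a finite $W$-orbit. Since $W$ fixes $v$, the orbit of $\psi$ is also finite, and its sum is a non-zero invariant linear form. This is impossible, because an invariant form vanishes on every $\alpha_i$.

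Thus $Q_0=0$. In case (d) the fundamental polyhedron is then a simplex of finite volume, so $A$ is hyperbolic. In case (c) it is hyperbolic already. ∎

## 3. Round rays

In this section $A$ is indefinite and $l\ge3$.

Suppose that all components of $A_J$ are affine. Each component has a null root $\delta=\sum a_j\alpha_j$ and a null coroot $c=\sum a_j^\vee h_j$, with positive integer coefficients. They satisfy
$$0\ne\delta\in K,\qquad c\le0\text{ on }R,\qquad c(o)<0. \tag{3.1}$$
Let $J'$ be obtained from $J$ by deleting one index from each component. Then $A_{J'}$ is invertible and $|J'|=\operatorname{rk}A_J$.

The forms $h_j$, $j\in J'$, together with one null coroot $c$, are independent and vanish on all the null roots of $J$. Hence
$$\operatorname{rk}A_J\le l-2. \tag{3.2}$$
In the case of equality, the null roots are positive multiples of one another. By the dual argument, so are the null coroots.

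The next lemma is the familiar fact that a cusp of maximal rank lies between two ellipsoids; compare [CLT] and [Ma].

**Lemma 3.1.** *Every cusp is round.*

*Proof.* Let $J$ be cuspidal, and fix $\delta$ and $c$. On each component, write $\delta=\sum a_j\alpha_j$ by rescaling its null root, and choose $d_j>0$ with $d_ia_{ij}=d_ja_{ji}$. Then $\sum a_jd_jh_j$ is a positive multiple of $c$. Scale the $d_j$ so that it equals $c$.

Choose $\Lambda$ with $c(\Lambda)=-1$ and $h_j(\Lambda)=0$ for $j\in J'$. Give the span $E$ of the $\alpha_j$, $j\in J'$, the positive definite product $(\alpha_i,\alpha_j)=d_ia_{ij}$. Every $x\in V$ is uniquely $\tau\Lambda+y+s\delta$ with $y\in E$. Put
$$(x,x)=|y|^2-2\tau s.$$
Then $(\delta,\cdot)=c$, and $(\alpha_j,\cdot)=d_jh_j$ for $j\in J'$. By our scaling, the last equality holds for all $j\in J$. So $W_J$ preserves this form, as well as $\delta$ and $\tau$.

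On $\{\tau=1\}/\mathbb R\delta\cong E$, the group $W_J$ acts as a Euclidean reflection group with compact quotient. The projection of $Z\cap\{\tau=1\}$ is non-empty, convex and invariant, so it is all of $E$. Since $\delta\in Z$ and $Z$ contains no line, $Z\cap\{\tau=1\}$ is the epigraph $s\ge\psi(y)$ of a finite convex function.

The function $|y|^2-2\psi(y)$ is continuous and invariant, so its absolute value is bounded by some $b$. In the half-space $\tau>0$, the cone $Z$ thus lies between the two cones $(x,x)\le\pm b\tau^2$. In the chart $s=1$, both are given near the origin by $\tau\ge|y|^2/2+O(|y|^4)$. ∎

Let $\mathcal N$ be the $W$-orbit of the set of pairs $(\delta,c)$ belonging to components of cuspidal sets. Fix a Euclidean norm on $V$. For $g\in GL(V)$, put
$$\mu(g)=\inf_{(\delta,c)\in\mathcal N}|g\delta|\,|c\circ g^{-1}|,$$
with $\inf\emptyset=\infty$. Convergence of closed cones will mean Hausdorff convergence of their intersections with the unit ball.

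The following lemma says that, outside case (d), the imaginary cone can look nearly round only from deep inside a cusp.

**Lemma 3.2.** *Suppose that $A$ does not have type* (d) *and that $g_kZ$ converges to a Lorentz cone $B$, where $g_k\in GL(V)$. Then $\mu(g_k)\to0$.*

*Proof.* It suffices to prove this along a subsequence, so we pass to subsequences freely. Let $(\cdot,\cdot)$ be the form defining $B$, and fix $p\in B^\circ$. Since $\mu(gw)=\mu(g)$ for $w\in W$, Lemma 1.1(b) lets us assume $p\in g_kK$.

Choose $\lambda_{i,k}>0$ such that
$$\lambda_{i,k}\,h_i\circ g_k^{-1}\to\phi_i\ne0\qquad(i\in I).$$
Let $J$ be the set of $i$ for which $\ker\phi_i$ meets $B^\circ$. As $\phi_i(p)\le0$, we have $\phi_i<0$ on $B^\circ$ for $i\notin J$.

For $j\in J$, the reflection $g_kr_jg_k^{-1}$ fixes a point $x_k$, with $x_k$ converging in $B^\circ$. It therefore preserves $(g_kZ-x_k)\cap(x_k-g_kZ)$. These sets contain one fixed ball about $0$ and lie in another, so the reflections are bounded. We may thus assume
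$$\lambda_{j,k}^{-1}g_k\alpha_j\to e_j,\qquad \phi_j(e_j)=2\qquad(j\in J).$$
The limit reflection is an involution preserving $B$, so it is orthogonal. Its mirror meets $B^\circ$. Hence $(e_j,e_j)>0$ and $\phi_j=2(e_j,\cdot)/(e_j,e_j)$.

For $i,j\in J$ we have $\phi_i(e_j)=\lim a_{ij}\lambda_{i,k}/\lambda_{j,k}$. If $a_{ij}\ne0$, this formula and the one with $i,j$ exchanged show that the ratio has a finite positive limit. So we can choose $\lambda_{j,k}$ to depend only on $k$ and on the component of $J$ containing $j$. Then
$$\phi_i(e_j)=a_{ij}\qquad(i,j\in J). \tag{3.3}$$

Let $P=\{x\mid\phi_j(x)\le0,\ j\in J\}$, and let $J_0$ be the set of $j\in J$ for which $\phi_j$ vanishes on $P$. By Farkas' lemma, there is a relation $\sum_{j\in J_0}b_j\phi_j=0$ with all $b_j>0$. Evaluating it on the $e_i$ shows that $J_0$ is a union of components of $J$, all of them affine.

We claim that
$$P\cap B\text{ is a polyhedral cone.} \tag{3.4}$$
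Take limits of the unit vectors on the edges of $g_kK$. Since $B$ contains no line, $g_kK$ converges to the polyhedral cone $K_\infty\subset P\cap B$ that these limits span.

Conversely, let $x\in B^\circ$ lie in the relative interior of $P$. Such points are dense in $P\cap B$. The $\phi_j$, $j\in J_0'$, are independent by (3.3). So there are $x_k\to x$ with $h_j(g_k^{-1}x_k)=0$ for $j\in J_0'$. For large $k$, the point $g_k^{-1}x_k$ lies in $Z$, and $h_i$ is negative on it for all $i\notin J_0$. For $j\in J_0\setminus J_0'$, the value of $h_j$ at this point is a positive multiple of the value of a null coroot, so it is non-positive by (3.1). Thus $g_k^{-1}x_k\in Z\cap C=K$, and $x\in K_\infty$. This proves (3.4).

If $\dim P\ge3$ and $P\not\subset B$, then $P$ contains infinitely many rays of $\partial B$. All of them are extreme in $P\cap B$, contrary to (3.4). Therefore
$$\dim P\ge3\ \Longrightarrow\ P\subset B\ \Longrightarrow\ \text{the }e_j,\ j\in J,\text{ span }V. \tag{3.5}$$

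*Case 1: $J_0$ is empty.* Then $\dim P=l$, and (3.5) applies. The set $J$ is connected. Otherwise the $e_j$ would split $V$ into two orthogonal summands, one of them positive definite. The projection of an interior point of $P$ to that summand would be a vector of positive norm in $P$.

So $\lambda_{j,k}=\lambda_k$ for all $j\in J$. Since the $e_j$ span $V$, the maps $\lambda_k^{-1}g_k$ converge to an invertible map $g$, and $Z=g^{-1}B$ is a Lorentz cone.

Each $r_i$ is then orthogonal for the form defining $Z$. The root $\alpha_i$ has positive norm, being orthogonal to $o+r_io\in Z^\circ$. Thus $A$ is symmetrizable, and this form is a positive multiple of $S$. Since $Z^\circ\subset WK$ and $K\subset Z$ is polyhedral, $W$ has finite covolume in hyperbolic space. So it has finite index in $O(S)$, and $A$ has type (d), which was excluded.

*Case 2: $J_0$ is not empty.* Let $\delta,c$ belong to one of its components, and let $\lambda_k$ be the scaling factor of that component. The form $c$ vanishes on all $\alpha_j$, $j\in J$. So these vectors do not span $V$, and neither do the $e_j$. By (3.5), $\dim P\le2$.

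The $e_j$, $j\in J_0$, lie in the positive definite space $p^\perp$. By (3.3), their span has dimension $\operatorname{rk}A_{J_0}$. Its orthogonal complement is the span of $P$. Hence $\operatorname{rk}A_{J_0}\ge l-2$, and $J_0$ is cuspidal by (3.2).

Positive definiteness and (3.3) also give $\sum a_je_j=0$ and $\sum a_j^\vee\phi_j=0$. That is, $\lambda_k^{-1}g_k\delta\to0$ and $\lambda_k\,c\circ g_k^{-1}\to0$. So $\mu(g_k)\to0$. ∎

*Proof of Theorem 2.2.* The first statement is Lemma 3.1. Suppose that $A$ does not have type (d), and let $\xi$ be round. We use Benzécri's rescaling [Be]. Extend the coordinates in (2.2) to linear coordinates $(f,y,z)$, take the corresponding Euclidean norm, and put
$$g_t(f,y,z)=(t^{-1}f,\ y,\ tz),\qquad t\ge1.$$
By (2.2), $g_tZ$ converges as $t\to\infty$ to the Lorentz cone $fz\ge|y|^2$, $f,z\ge0$. So $\mu(g_t)\to0$.

Call a cusp *close at time $t$* if it is spanned by $\delta$ for some $(\delta,c)\in\mathcal N$ with $|g_t\delta|\,|c\circ g_t^{-1}|<1$. As in Shimizu's lemma, at most one cusp is close at a given time. Indeed, two such pairs satisfy $|c(\delta')c'(\delta)|<1$. This number is an integer, so we may assume $c(\delta')=0$. The hyperplane $\ker c$ supports $Z$ along the round ray $\mathbb R_+\delta$, and therefore meets $Z$ only in that ray. Hence $\delta'\in\mathbb R_+\delta$.

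Being close is an open condition on $t$, and some cusp is close at every large time. By connectedness, it is always the same cusp $\kappa$.

If $\kappa\ne\xi$, then $z>0$ on $\kappa\setminus\{0\}$. For every $(\delta,c)\in\mathcal N$ with $\delta\in\kappa$,
$$|g_t\delta|\,|c\circ g_t^{-1}|\ge tz(\delta)\cdot t^{-1}|c|=z(\delta)|c|.$$
The right side has a positive lower bound, since $\delta$ and $c$ are integral and non-zero. This contradicts $\mu(g_t)\to0$. So $\xi=\kappa$. ∎

## 4. On the classification of smooth pieces of the boundary

*Proof of Theorem 2.3.* It is enough to find one point of the required kind in every non-empty $U$. So we may shrink $U$ and move it by $W$. We may also take it to be a cone.

Shrink $U$ so that its second fundamental form has constant rank $d$. If $d=0$, then $U$ is locally a hyperplane. Assume $d\ge1$. Then every hyperplane meets $U$ in a nowhere dense set.

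**Step 1: reduction to a submatrix.** This step works in the same way for $Z$ and $\widehat Z$.

By Lemma 1.1, $U\subset\overline X$, and $U\cap X\subset W\partial K$ lies in countably many hyperplanes. By Baire's theorem, $U\subset\partial X$.

Choose a minimal $J\subset I$ such that some $w\,\partial X_J$ contains a non-empty open subset of $U$. We may assume $U\subset\partial X_J$. If $J$ splits into two orthogonal parts, then $X_J$ is the intersection of their Tits cones. So $J$ is connected by minimality. Since $U$ is not flat, $A_J$ is indefinite.

Let $Y$ be the union of all $W$-translates of:

- the mirrors;
- the sets $\partial X_{J_1}$ with $J_1\subsetneq J$;
- the hyperplanes spanned by $o$ and the intersection of two mirrors.

Then $G=U\setminus Y$ is residual in $U$.

Take any $\xi\in\partial X_J\setminus Y$. It is not in $X_J$, because points of $X_J$ off the mirrors are interior. So the segment from $o$ to $\xi$ crosses infinitely many mirrors $H_1,H_2,\dots$ of $W_J$. It crosses them one at a time, at points tending to $\xi$. It passes through chambers $w_kC_J$, where
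$$w_k=r_{i_1}\cdots r_{i_k},\qquad H_k=w_{k-1}\ker h_{i_k}.$$
Every $j\in J$ occurs infinitely often among the $i_k$. Otherwise, with $J_1=J\setminus\{j\}$, a final part of the segment would lie in some $w_kX_{J_1}$ and cross infinitely many of its mirrors. That would give $\xi\in w_k\partial X_{J_1}$.

We have
$$w_k^{-1}\xi=w_{k-1}^{-1}\xi-t_k\alpha_{i_k},\qquad t_k=h_{i_k}(w_{k-1}^{-1}\xi)>0.$$
The form (1.4) for $A_J$ is non-negative on $\overline X_J$ and positive on the $\alpha_j$, $j\in J$. Hence $\sum t_k<\infty$. So $w_k^{-1}\xi$ converges, and every $h_j$, $j\in J$, vanishes on the limit. Consequently, in $V_J$,
$$w_k^{-1}\xi\to0,\qquad \xi=\sum_k t_k\alpha_{i_k}. \tag{4.1}$$

Since $G$ lies in no hyperplane, the $\alpha_j$, $j\in J$, span $V_J$. Since $\partial X_J\setminus Y$ is $W_J$-invariant, (4.1) and (1.6) show that its image lies in the imaginary cone of $A_J$. By density, so does the image of $U$.

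Now $U$ is open in $\partial X_J$ by invariance of domain, and $X_J$ is a cylinder over the Tits cone of $A_J$. So the image of $U$ is an open $C^2$ piece of the boundaries of both the Tits cone and the imaginary cone of $A_J$, with the same rank $d$.

We replace $A$ by $A_J$ and $U$ by its image. Minimality is preserved, so the preceding discussion now applies with $J=I$.

Put $m=l-1-d$. It remains to prove $m=1$. In that case all rays of $U$ are round, so $A$ has type (d) by Theorem 2.2, and $U\subset\{S=0\}$.

**Step 2: coordinates.** We use the classical description of hypersurfaces of constant rank (compare [HN]). Choose linear coordinates $(u,y,z)\in\mathbb R^m\times\mathbb R^d\times\mathbb R$ in which $Z$ is locally $z\ge\varphi(u,y)$, with $\varphi_{yy}$ positive definite. Use $u$ and $\eta=\varphi_y$ as parameters on $U$, and put $F_u(\eta)=\eta\cdot y-\varphi(u,y)$.

The derivatives of this function in $\eta$ and $u$ are $y$ and $-\varphi_u$, so it is $C^2$. Its Hessian in $u$ is $-(\varphi_{uu}-\varphi_{uy}\varphi_{yy}^{-1}\varphi_{yu})$, which vanishes by the rank assumption. By homogeneity, $F_u$ is linear in $u$. Thus, after shrinking,
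$$U=\{x(u,\eta)\mid u\in O,\ \eta\in\Theta\},\qquad x(u,\eta)=\bigl(u,\ \nabla F_u(\eta),\ \eta\cdot\nabla F_u(\eta)-F_u(\eta)\bigr).$$
Here $O$ is an open convex cone, $\Theta$ is an open ball, and the Hessian $F_u''(\eta)$ is positive definite for $u\in O$.

By linearity, $x(u,\eta)$ is defined for all $u\in\mathbb R^m$. Let $L_\eta$ be the $m$-dimensional subspace $x(\mathbb R^m,\eta)$. For $p\in\Theta$, let $\nu_p$ be the linear form $z-p\cdot y+F_u(p)$. For a unit vector $e$,
$$\nu_p\bigl(x(u,p+te)\bigr)=\int_0^t s\,\partial_e^2F_u(p+se)\,ds. \tag{4.2}$$
So $\ker\nu_\eta$ is the tangent hyperplane at each point $x(u,\eta)\in U$, and $\nu_\eta\ge0$ on $Z$. Near such a point, $Z\cap\ker\nu_\eta$ coincides with $L_\eta$.

**Step 3: a mirror through $x(u,\eta)\in U$ contains $L_\eta$, and its root lies in $\ker\nu_\eta$.** The reflection in the mirror fixes the point and preserves $Z$. So it preserves $\ker\nu_\eta$ and $L_\eta$. An invariant subspace either lies in the mirror or contains the root. As mirrors meet $Z^\circ$, the root lies in $\ker\nu_\eta$.

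If $\eta$ is the parameter of a point $\xi\in G$, then $L_\eta\cap M=0$. Indeed, for $v\in L_\eta$ and small $\varepsilon>0$, both vectors $w_k^{-1}(\xi\pm\varepsilon v)$ lie in $Z$. Their sum tends to $0$ by (4.1). So $w_k^{-1}v\to0$, which is impossible for a non-zero lattice vector.

Suppose that a mirror meets $x(O,\eta)$ without containing $L_\eta$. The same then holds for all nearby parameters, so we may assume $L_\eta\cap M=0$. But $L_\eta$ must contain the root, a contradiction.

**Step 4: limits of reflections.** Fix $u^0\in O$ and write $F=F_{u^0}$. Let $\xi=x(u^*,\eta^*)\in G$, with mirrors $H_k$ as in Step 1.

Any limit of the $H_k$ contains $\xi$ and, by local finiteness, misses $Z^\circ$. So $H_k\to\ker\nu_{\eta^*}$. For large $k$ we can write
$$H_k=\ker\phi_k,\qquad \phi_k=\nu_{p_k}-\varepsilon_k(u),$$
where $p_k\to\eta^*$ and the linear forms $\varepsilon_k$ tend to $0$. For large $k$ we have $\phi_k(o)>0$, hence $\phi_k(\xi)<0$, and so $\varepsilon_k(u^*)>0$.

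By (4.2), for each unit vector $e$ there are positive numbers $t_k(e)\to0$ with $x(u^*,p_k+t_k(e)e)\in H_k$. Step 3 then gives
$$\varepsilon_k(u)=\int_0^{t_k(e)}s\,\partial_e^2F_u(p_k+se)\,ds\qquad\text{for all }u\in\mathbb R^m. \tag{4.3}$$
Put $\sigma_k=\varepsilon_k(u^0)>0$. It follows that
$$\frac{\varepsilon_k(u)}{\sigma_k}\to\frac{\partial_e^2F_u(\eta^*)}{\partial_e^2F(\eta^*)},\qquad \frac{2\sigma_k}{t_k(e)^2}\to\partial_e^2F(\eta^*). \tag{4.4}$$
The first sequence does not depend on $e$. Since $G$ is dense, we obtain
$$F_u''(\eta)=\lambda_\eta(u)F''(\eta)\qquad(\eta\in\Theta). \tag{4.5}$$
Here $\lambda_\eta$ is a linear form, continuous in $\eta$, with $\lambda_\eta(u^0)=1$.

Write the reflection in $H_k$ as $x\mapsto x+\phi_k(x)b_k/\sigma_k$, where $\phi_k(b_k)=-2\sigma_k$. Applying it to $x(u,p_k)$ gives
$$x(u,p_k)-\frac{\varepsilon_k(u)}{\sigma_k}\,b_k\in Z\qquad(u\in O). \tag{4.6}$$
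In particular, $x(u^0,p_k)-b_k\in Z$. By (4.2), there are also $\eta_k\to\eta^*$ with $\phi_k(x(u^0,\eta_k))=\sigma_k$, so $x(u^0,\eta_k)+b_k\in Z$.

These two vectors of $Z$ have bounded sum, so $b_k$ is bounded. Pass to a subsequence with $b_k\to b$. Then $x(u^0,\eta^*)\pm b\in Z$, and hence $b\in L_{\eta^*}$. Write $b=x(u^b,\eta^*)$.

We claim that $\lambda_{\eta^*}(u^b)=1$. Fix $e$, and put $\theta_k(s)=\nu_{p_k+se}(b_k)$. Let $s$ be either $t_k(e)$ or $-t_k(-e)$, and let $\eta=p_k+se$. Step 3 gives $\theta_k(s)=0$, and (4.3) gives $\phi_k=\nu_\eta-s\,\partial_e\nu_\eta$. Evaluating at $b_k$, we find $\theta_k'(s)=2\sigma_k/s$.

By the mean value theorem, $\theta_k''$ takes the value
$$\frac{2\sigma_k}{t_k(e)\,t_k(-e)}$$
between these two points. This value tends to $\partial_e^2F(\eta^*)$ by (4.4). By the definition of $\theta_k$, it also tends to $\partial_e^2F_{u^b}(\eta^*)$. The claim follows.

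Thus $u\mapsto u-\lambda_{\eta^*}(u)u^b$ is a projection onto $\ker\lambda_{\eta^*}$. Taking the limit in (4.6), we conclude that
$$\{u\in\ker\lambda_{\eta^*}\mid x(u,\eta^*)\in Z\}\text{ has interior points in }\ker\lambda_{\eta^*}. \tag{4.7}$$

**Step 5: conclusion.** Put $v(u,\eta)=x(u-\lambda_\eta(u)u^0,\eta)$. If $\eta$ is the parameter of a point of $G$, then by (4.7) the set of $u$ with $v(u,\eta)\in Z$ contains a basis of $\mathbb Q^m$. There are countably many such bases, and the condition is closed in $\eta$. By Baire's theorem, one basis works for all $\eta$ in some closed ball $\Theta'\subset\Theta$.

Take $u$ in this basis, and let $\eta$ maximize $\lambda_\eta(u)$ on $\Theta'$. For another point $p\in\Theta'$, write $\eta=p+te$. By (4.2) and (4.5),
$$0\le\nu_p\bigl(v(u,\eta)\bigr)=\int_0^t s\,\bigl(\lambda_{p+se}(u)-\lambda_\eta(u)\bigr)\,\partial_e^2F(p+se)\,ds.$$
The integrand is continuous and non-positive, so $\lambda_p(u)=\lambda_\eta(u)$. Hence $\lambda_\eta$ is a constant form $\lambda$ on $\Theta'$.

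For $u\in\ker\lambda$, the function $F_u$ is therefore affine on $\Theta'$, and $x(u,\eta)$ does not depend on $\eta\in\Theta'$. So the spaces $L_\eta$, $\eta\in\Theta'$, share a subspace $L$ of dimension $m-1$.

Take $\xi\in G$ with parameter interior to $\Theta'$. By Steps 3 and 4, all $H_k$ with $k$ greater than some $k_0$ contain $L$. Every index occurs infinitely often among the $i_k$, so the reflections in these mirrors generate $w_{k_0}Ww_{k_0}^{-1}=W$. Thus all $h_i$ vanish on $L$. Hence $L=0$ and $m=1$. ∎

Two examples show the limits of Theorem 2.3.

**Example 4.1: $C^2$ cannot be replaced by $C^1$.** For the Kac–Vinberg matrix
$$\begin{pmatrix}2&-1&-1\\-2&2&-1\\-1&-1&2\end{pmatrix},$$
the cone $Z$ is the closed Tits cone, and its section is a strictly convex domain with $C^1$ boundary ([KV], [Be]). The matrix is not symmetrizable and has no cusps. By Theorem 2.2, it has no round ray. So the boundary of the section contains neither a segment nor an arc of a conic.

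**Example 4.2: proper subsets $J$ occur.** Let $M_0$ be the lattice with basis $e_1,e_2,e_3$ and
$$(e_i,e_i)=2,\qquad (e_i,e_j)=-2\quad(i\ne j). \tag{4.8}$$
This Gram matrix has type (d), with an ideal triangle as fundamental polygon. In the orthogonal sum of $M_0$ and a second copy $M_0'$, take the vectors
$$e_1,\ e_2,\ e_3;\qquad e_1',\ e_2',\ e_1'+2e_3';\qquad e_1+e_2+e_2'+2e_3'.$$
Their Gram matrix is an indecomposable generalized Cartan matrix. Its form $S$ has signature $(4,2)$, so it does not have type (d).

Let $Z_1,Z_2$ be the imaginary cones of the two triples, and let $J$ be the first triple. Both cones are three-dimensional, and
$$Z_1+Z_2\subset Z\subset\overline X_J=Z_1+M_0'\otimes\mathbb R.$$
So $\partial Z$ contains an open piece of the degenerate quadric $S_J=0$.

## 5. The multiplier in the arithmetic hyperbolic case

In case (d), Nikulin's theorem provides a multiplier $n(\beta)$ for each vector of negative norm, but no estimate for it. Call $\beta\in M$ *exceptional* if $S(\beta,\beta)<0$ and $\beta$ is not an imaginary root.

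**Theorem 5.1.** *Let $A$ have type* (d).

(a) *There is a number $N=N(A)$ such that $k\beta$ is an imaginary root for all integers $k\ge N$ and all $\beta\in M$ with $S(\beta,\beta)<0$.*

(b) *For large $T$, the vectors with $-T\le S(\beta,\beta)<0$ form at least a positive constant times $T^{l/2}$ orbits of $W$. Only $O(T)$ of these orbits are exceptional. If $S$ does not represent zero, there are only finitely many exceptional orbits.*

(c) *The order $T$ in* (b) *is attained, and $N$ cannot be bounded in terms of $S$ alone.*

*Proof.* We use the usual conductor argument for semigroups. Each vector of $M\cap R$ is a non-negative integer combination of the $\alpha_i$ plus one of the finitely many lattice points of $\sum[0,1]\alpha_i$. Each of these points is an integer combination of the $\alpha_i$ with coefficients at least $-b$, for some $b\in\mathbb N$. Put $\gamma=(b+1)\sum\alpha_i$. By (1.5), every vector of $M\cap C\cap(\gamma+R)$ is an imaginary root.

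The Lorentz cone $Z$ lies in $R$, so $C\subset Z$ by duality. Let $v_1,\dots,v_s\in M$ span the edges of $C$. Then $R=\{x\mid S(v_a,x)\le0\text{ for all }a\}$. Put $N=\max_a|S(v_a,\gamma)|$. We obtain:
$$\beta\in M\cap C\text{ is an imaginary root whenever }-S(v_a,\beta)\ge N\text{ for all }a. \tag{5.1}$$
Up to sign and $W$, a vector $\beta\in M$ of negative norm lies in $C$, and then $-S(v_a,\beta)\ge1$ for all $a$. This proves (a).

Let $\beta=\sum x_iv_i$, with $x_i\ge0$, be exceptional. By (5.1), $-S(v_a,\beta)<N$ for some $a$. We have $-S(v_a,v_i)\ge1$ unless $i=a$ and $v_a$ is isotropic. So all the $x_i$ are less than $N$, with that one possible exception.

The exceptional vectors in $C$ therefore lie in a finite set together with finitely many progressions $\beta_0+\mathbb Z_+v_a$, where $v_a$ is isotropic and $\beta_0$ has negative norm. The norm decreases linearly along each progression. This gives the upper bounds in (b). The lower bound follows by counting the lattice points interior to $C$ in a Euclidean ball of radius proportional to $\sqrt T$.

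For (c), take the lattice (4.8). The reflections $r_1,r_2,r_3$ in $e_1,e_2,e_3$ tile the hyperbolic plane by copies of an ideal triangle $\Gamma$. The ideal pentagon $\Gamma\cup r_3\Gamma\cup r_3r_2\Gamma$ has outward normals
$$e_1,\quad e_2,\quad e_1+2e_3,\quad 2e_2+3e_3,\quad e_1+2e_2+6e_3.$$
The first four generate $M_0$.

Put $\rho=e_1+e_2+e_3$, so that $(\rho,\rho)=-6$. Given $d>0$, attach finitely many tiles beyond the fifth side, so that the resulting ideal polygon contains the disc of radius $d$ about some translate $\beta=w\rho$. Its outward normals of norm $2$ have pairwise products at most $-2$. Their Gram matrix thus has type (d), with $M=M_0$ and with $S$ independent of $d$.

Every simple root $\alpha$ of this matrix satisfies $-(\beta,\alpha)\ge\sqrt{12}\sinh d$. If $k\beta$ is a root, it is a sum of simple roots. Pairing with $\beta$ gives $6k\ge\sqrt{12}\sinh d$. So $N$ is unbounded.

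Finally, let $\alpha=x_1e_1+x_2e_2+x_3e_3$ be a simple root other than $e_1,e_2$. The inequalities $(\alpha,e_1)\le-2$ and $(\alpha,e_2)\le-2$ give $|x_1-x_2|\le x_3-1$. If $x_3=1$, then $(\alpha,\alpha)=2$ forces $\alpha=e_3$, which is not normal to a side. So $x_3\ge2$, and no root has $e_3$-coordinate $1$. The vectors $\rho+j(e_1+e_2)$, $j\ge0$, are therefore exceptional. Their norms are $-6-8j$, so they lie in distinct orbits, and the order $T$ is attained. ∎
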